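\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Pf}{\operatorname{Pf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic elliptic Ginibre ensemble: an elementary proof]{An elementary proof of the scaling limits of the symplectic elliptic Ginibre ensemble}
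\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun and Ebke determined the local statistics of the symplectic elliptic Ginibre ensemble at every real point, with exponentially small errors in the bulk and outside the droplet, and with an explicit correction of order $N^{-1/2}$ at the edge.
We give a short proof of their theorem, which also improves the edge remainder from $\OO(N^{-1+\eps})$ to $\OO(N^{-1})$.
It rests on two facts: the derivative of the weighted pre-kernel along the diagonal has rank two, and the weighted Hermite polynomials are Gaussian averages of $u^ne^{-u^2/2}$.
The only asymptotic tools are the formulas of Stirling and Taylor.
\end{abstract}

\maketitle

\section{Introduction and main results}

How much analysis does it take to find the local statistics of a quaternionic Gaussian matrix near the real axis?
The subject goes back to Ginibre \cite{Gin}, who obtained the eigenvalue distribution
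\begin{equation}\label{Gibbs}
d\mathbf{P}_N=\frac1{Z_N}\prod_{1\le l<j\le N}|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2\prod_{j=1}^N|\zeta_j-\bar\zeta_j|^2e^{-NQ(\zeta_j)}\,dA(\zeta_j),\qquad dA(\zeta)=\frac{d^2\zeta}{\pi},
\end{equation}
with $Q(\zeta)=|\zeta|^2$. The \emph{symplectic elliptic Ginibre ensemble} is the deformation
\[
Q(\zeta)=\frac{|\zeta|^2-\tau\re\zeta^2}{1-\tau^2},\qquad \tau\in[0,1),
\]
which Kanzieper \cite{Kan} solved for finite $N$. On the macroscopic scale its eigenvalues fill an ellipse, the droplet, whose boundary meets the real axis at $\pm\sqrt2(1+\tau)$.

On the microscopic scale, the limit at the origin is due to Mehta \cite{Meh} and Kanzieper \cite{Kan} for $\tau=0$, and to Akemann, Ebke and Parra \cite{AEP} for every fixed $\tau$.
The real edge at $\tau=0$ was treated by Akemann, Byun and Kang \cite{ABK}, and independently by Khoruzhenko and Lysychkin, see \cite{Lys}.
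Byun and Ebke \cite{BE} then covered all fixed $\tau$ and all real points, with rates of convergence.

The proof in \cite{BE} solves a differential equation whose inhomogeneous term contains the kernel of the complex elliptic Ginibre ensemble. It relies on the fine analysis of that kernel by Lee and Riser \cite{LR} and on the strong asymptotics of the Hermite polynomials.
The complex kernel can also be treated by steepest descent \cite{ADM,Mol}.
Differential equations have since been applied at weak non-Hermiticity \cite{BES} and to products of matrices \cite{AAL}, and precise asymptotics of the density outside the droplet were obtained in \cite{BLO}.
We know of no other proof of the full theorem of \cite{BE}. Our aim is to give one that needs none of these asymptotic results.

\medskip

We first fix the notation. Let $p\in\R$ and $\delta=1/(2(1-\tau^2))$, and rescale the eigenvalues by
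\[
z_j=e^{-i\theta}\sqrt{N\delta}\,(\zeta_j-p),
\]
where $\theta=\pi$ at the left edge $p=-\sqrt2(1+\tau)$ and $\theta=0$ otherwise.
Let $R_{N,k}$ be the $k$-point correlation function of the points $z_j$ with respect to $dA$. We write
\[
(f\wedge g)(u,v):=f(u)g(v)-g(u)f(v),\qquad 0!!=(-1)!!=1,
\]
and define the monic Hermite polynomials $P_n$ by
\begin{equation}\label{Pn}
\sum_{n\ge0}P_n(x)\frac{t^n}{n!}=e^{xt-\tau t^2/2}.
\end{equation}
Thus $P_n(x)=(\tau/2)^{n/2}H_n(x/\sqrt{2\tau})$ if $\tau>0$, and $P_n(x)=x^n$ if $\tau=0$.

The only result on the ensemble that we quote is Kanzieper's exact formula \cite{Kan}, which is also the starting point of \cite{BE}. For $\theta=0$ it reads
\begin{equation}\label{Pfaffian}
R_{N,k}(z_1,\dots,z_k)=\prod_{j=1}^k(\bar z_j-z_j)e^{-NQ(\zeta_j)}\;
\Pf\left[\begin{pmatrix}\kappa_N(z_j,z_l)&\kappa_N(z_j,\bar z_l)\\ \kappa_N(\bar z_j,z_l)&\kappa_N(\bar z_j,\bar z_l)\end{pmatrix}\right]_{j,l=1}^k,
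\end{equation}
where, with $\zeta=p+z/\sqrt{N\delta}$ and $\eta=p+w/\sqrt{N\delta}$, the pre-kernel is
\begin{equation}\label{kappaN}
\kappa_N(z,w)=\sqrt2\,(1+\tau)\sum_{0\le l\le r<N}\frac{(P_{2r+1}\wedge P_{2l})(\sqrt N\zeta,\sqrt N\eta)}{(2r+1)!!\,(2l)!!}.
\end{equation}
We work with the weighted versions
\begin{equation}\label{psi K}
\psi_n(u):=\sqrt{1+\tau}\;e^{-(1+\tau)u^2/2}P_n\big((1+\tau)u\big),\qquad
K_N:=\sqrt2\sum_{0\le l\le r<N}\frac{\psi_{2r+1}\wedge\psi_{2l}}{(2r+1)!!\,(2l)!!},
\end{equation}
and we set
\begin{equation}\label{g F}
g_n(u):=\frac{\psi_n(u)}{(n-1)!!},\qquad F_N(u):=\int_0^\infty g_{2N-1}(u+s)\,ds.
\end{equation}

Our first statement expresses the double sum $K_N$ through the two Hermite functions $g_{2N}$ and $g_{2N-1}$ alone.

\begin{prop}\label{Prop_int}
For all $N\ge1$ and $u,v\in\C$,
\begin{equation}\label{int rep}
K_N(u,v)=\sqrt2\int_0^\infty(g_{2N}\wedge F_N)(u+s,v+s)\,ds.
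\end{equation}
\end{prop}

\begin{rmk*}
Formula \eqref{int rep} is a finite-$N$ counterpart of the Wronskian form of the limiting kernels in \cite{ABK,BES}.
It comes from the differential equation of \cite[Proposition 1.1]{BE}, which we reprove by a single telescoping sum. The complex kernel in that equation is symmetric, so it cancels in $(\pa_u+\pa_v)K_N$.
Recovering a kernel from its derivative along the diagonal is a familiar device in the Hermitian theory; see \cite{TW} for the Airy kernel and \cite{Aub,JM} for the finite GUE.
\end{rmk*}

The following is \cite[Theorem 1.2]{BE}, except that the remainder at the edge is $\OO(N^{-1+\eps})$ there.

\begin{thm}\label{Thm_main}
Fix $\tau\in[0,1)$ and $p\in\R$. One can choose a pre-kernel $\wt\kappa_N$ with
\begin{equation}\label{Pfaffian tilde}
R_{N,k}(z_1,\dots,z_k)=\prod_{j=1}^k(\bar z_j-z_j)\;
\Pf\left[e^{-|z_j|^2-|z_l|^2}\begin{pmatrix}\wt\kappa_N(z_j,z_l)&\wt\kappa_N(z_j,\bar z_l)\\ \wt\kappa_N(\bar z_j,z_l)&\wt\kappa_N(\bar z_j,\bar z_l)\end{pmatrix}\right]_{j,l=1}^k
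\end{equation}
for which the following hold as $N\to\infty$, locally uniformly in $z,w\in\C$.
\begin{itemize}
\item \textbf{\textup{(Bulk)}} If $|p|<\sqrt2(1+\tau)$, then for some $\eps>0$,
\[
\wt\kappa_N(z,w)=\sqrt\pi\,e^{z^2+w^2}\erf(z-w)+\OO(e^{-N\eps}).
\]
\item \textbf{\textup{(Edge)}} If $|p|=\sqrt2(1+\tau)$, then
\[
\wt\kappa_N(z,w)=\kappa^{\R}_{\textup{edge}}(z,w)+\tfrac1{\sqrt N}\,\kappa^{\R,1/2}_{\textup{edge}}(z,w)+\OO(N^{-1}),
\]
where
\begin{align*}
\kappa^{\R}_{\textup{edge}}(z,w)&:=e^{2zw}\int_{-\infty}^0e^{-s^2}\sinh(2s(w-z))\erfc(z+w-s)\,ds,\\
\kappa^{\R,1/2}_{\textup{edge}}(z,w)&:=\tfrac1{12\sqrt2}\big(\tfrac{1+\tau}{1-\tau}\big)^{3/2}e^{z^2+w^2}\\
&\quad\times\Big[\Big(\big(2z^2+\tfrac{1-2\tau}{1+\tau}\big)e^{-2z^2}\erfc(\sqrt2w)+2\sqrt{\tfrac2\pi}\,w\,e^{-2(z^2+w^2)}\Big)-(z\leftrightarrow w)\Big].
\end{align*}
\item \textbf{\textup{(Exterior)}} If $|p|>\sqrt2(1+\tau)$, then $\wt\kappa_N(z,w)=\OO(e^{-N\eps})$ for some $\eps>0$.
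\end{itemize}
\end{thm}

The reason behind the theorem is that $g_n$ is concentrated within a bounded distance of $\pm\sqrt n$. We check this for $\tau=0$, where $\psi_n(u)=u^ne^{-u^2/2}$, and carry it to every $\tau$ by a Gaussian average. This one bound settles the bulk and the exterior. At the edge we add one Taylor expansion and insert it into \eqref{int rep}.

\begin{rmk*}
Writing Hermite polynomials as Gaussian averages is classical; see \cite{NO} for an account with applications to asymptotics.
At $p=0$, an integral representation of the Hermite polynomials was used in \cite{AEP}, and a remark in \cite[Section 3.1]{BE} notes that Mehler's formula also gives the limit there. Our bulk argument extends that remark to the whole real bulk, with the exponential error.
\end{rmk*}

\subsection*{Organisation of the paper}
Section~\ref{Sec_exact} contains the exact identities, among them Proposition~\ref{Prop_int}. Section~\ref{Sec_asymp} contains the estimates and the proof of Theorem~\ref{Thm_main}.

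\section{Integral representation of the pre-kernel}\label{Sec_exact}

We first record three properties of the functions $\psi_n$, and then differentiate $K_N$.

\subsection{Weighted Hermite polynomials}
Let $G$ be a standard real Gaussian variable, and put
\[
\sigma:=\sqrt{\tfrac{\tau}{1+\tau}},\qquad \gamma:=\sqrt{\tfrac{2(1-\tau)}{1+\tau}},\qquad\text{so that}\qquad 1-2\sigma^2=\tfrac12\gamma^2>0.
\]
Completing the square gives
\begin{equation}\label{Gauss}
\E\,e^{-(x+isG)^2/2}=\frac1{\sqrt{1-s^2}}\exp\Big(-\frac{x^2}{2(1-s^2)}\Big),\qquad x\in\C,\quad 0\le s<1.
\end{equation}

\begin{lem}\label{Lem_psi}
For $n\ge0$ and $u,v\in\C$ we have, with $\psi_{-1}=0$,
\begin{gather}
\psi_n'=n\psi_{n-1}-\psi_{n+1},\label{recurrence}\\
\psi_n(u)=\E\big[U^ne^{-U^2/2}\big],\qquad U:=u+i\sigma G,\label{average}\\
\sum_{n\ge0}\frac{\psi_n(u)\psi_n(v)}{n!}=\frac{\sqrt2}{\gamma}\,e^{-(u-v)^2/\gamma^2}\qquad\text{\textup{(Mehler's formula)}}.\label{Mehler}
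\end{gather}
\end{lem}

\begin{proof}
By \eqref{Pn}, and by \eqref{Gauss} with $x=u-t$ and $s=\sigma$,
\[
\sum_{n\ge0}\psi_n(u)\frac{t^n}{n!}=\sqrt{1+\tau}\;e^{t^2/2-(1+\tau)(u-t)^2/2}=\E\,e^{tU-U^2/2}.
\]
The middle expression is annihilated by $\pa_u+\pa_t-t$, which gives \eqref{recurrence}. Expanding the last one in $t$ gives \eqref{average}.

Now let $V=v+i\sigma G'$, where $G'$ is an independent copy of $G$. By \eqref{average}, the sum in \eqref{Mehler} equals $\E\,e^{-(U-V)^2/2}$, and \eqref{Gauss} with $s=\sqrt2\sigma$ evaluates it. Fubini's theorem applies because $e^{|UV|}\,|e^{-(U^2+V^2)/2}|\le e^{(\im U)^2+(\im V)^2}$, which is integrable since $\sigma^2<1/2$.
\end{proof}

\subsection{Differentiation along the diagonal}

\begin{proof}[Proof of Proposition~\ref{Prop_int}]
By \eqref{recurrence}, $(\psi_n/n!!)'=g_{n-1}-g_{n+1}$, where $g_{-1}:=0$. For $r\ge1$, the sum $\sum_{l<r}\psi_{2l}/(2l)!!$ therefore has derivative $-g_{2r-1}$. It also tends to $0$ along horizontal lines, so it equals $F_r$. Hence
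\[
K_N=\sqrt2\sum_{r=0}^{N-1}\frac{\psi_{2r+1}}{(2r+1)!!}\wedge F_{r+1}.
\]
With $F_0:=0$ and $n!=n!!\,(n-1)!!$, the $u$-derivative of the $r$-th summand is
\begin{multline*}
\big(g_{2r}(u)-g_{2r+2}(u)\big)F_{r+1}(v)+\frac{\psi_{2r+1}(u)\psi_{2r+1}(v)}{(2r+1)!}\\
=g_{2r}(u)F_r(v)-g_{2r+2}(u)F_{r+1}(v)+\sum_{n=2r}^{2r+1}\frac{\psi_n(u)\psi_n(v)}{n!}.
\end{multline*}
Summing over $r$, we obtain the equation of Byun and Ebke in the form
\begin{equation}\label{CD}
\pa_uK_N(u,v)=\sqrt2\sum_{n=0}^{2N-1}\frac{\psi_n(u)\psi_n(v)}{n!}-\sqrt2\,g_{2N}(u)F_N(v).
\end{equation}
As $K_N$ is antisymmetric, $-\pa_vK_N(u,v)$ is the right-hand side with $u$ and $v$ exchanged. Thus
\[
(\pa_u+\pa_v)K_N=-\sqrt2\,g_{2N}\wedge F_N.
\]
Since $K_N(u+s,v+s)\to0$ as $s\to+\infty$, integration in $s$ gives \eqref{int rep}.
\end{proof}

\section{Asymptotic analysis of the pre-kernel}\label{Sec_asymp}

The variables of $K_N$ are related to those of \eqref{kappaN} by
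\begin{equation}\label{u v}
u=\frac{\sqrt N\zeta}{1+\tau}=\rho m+\gamma z,\qquad v=\frac{\sqrt N\eta}{1+\tau}=\rho m+\gamma w,\qquad m:=\sqrt{2N},\qquad\rho:=\frac{p}{\sqrt2(1+\tau)}.
\end{equation}
The bulk, edge and exterior thus correspond to $|\rho|<1$, $|\rho|=1$ and $|\rho|>1$. We fix $M>0$ and estimate $K_N(u,v)$ for $|z|,|w|\le M$ and large $N$. Constants $C$ and implied constants depend only on $\tau$, $p$ and $M$.

\subsection{A Gaussian bound}
By \eqref{average},
\begin{equation}\label{g average}
g_n(u)=\E\,h_n(u+i\sigma G),\qquad h_n(u):=\frac{u^ne^{-u^2/2}}{(n-1)!!}.
\end{equation}
Since $\sigma^2<1/2$, we can fix $c\in(0,\frac14]$ with $(1+2c)\sigma^2+c<\frac12$.

\begin{lem}\label{Lem_bound}
For all $n\ge1$, $y\in\R$ and $u\in\C$ with $|\im u|\le\gamma M$,
\begin{equation}\label{h bound}
e^{-y^2/2}\,|h_n(u+i\sigma y)|\le Ce^{-c(|\re u|-\sqrt n)^2-cy^2}.
\end{equation}
Consequently, in the same strip,
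\begin{equation}\label{g bound}
|g_n(u)|\le Ce^{-c(|\re u|-\sqrt n)^2},\qquad |F_N(u)|\le C.
\end{equation}
\end{lem}

\begin{proof}
On $(0,\infty)$, the function $\log h_n$ is maximal at $\sqrt n$ and has second derivative at most $-1$. By Stirling's formula, $h_n(\sqrt n)=(n/e)^{n/2}/(n-1)!!$ is bounded. So for $U=u+i\sigma y$,
\[
|h_n(U)|=h_n(|U|)\,e^{(\im U)^2}\le Ce^{(\im U)^2-\frac12(|U|-\sqrt n)^2}.
\]
Put $d=|\re u|-\sqrt n$. From $\big||U|-|\re u|\big|\le|\im U|$ we get $d^2\le2(|U|-\sqrt n)^2+2(\im U)^2$. As $c\le\frac14$, the last exponent is then at most $(1+2c)(\im U)^2-cd^2$. By the choice of $c$,
\[
(1+2c)(\im U)^2\le(1+2c)(\gamma M+\sigma|y|)^2\le C+(\tfrac12-c)y^2.
\]
This proves \eqref{h bound}. Integrating it in $y$ bounds $g_n$, and \eqref{g F} then bounds $F_N$.
\end{proof}

\subsection{In the bulk}
Let $|\rho|<\rho'<1$. For large $N$ we have $|\re u|,|\re v|\le\rho'm$, so \eqref{g bound} gives
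\[
|g_n(u)|,\ |g_n(v)|\le Ce^{-c(1-\rho')^2n},\qquad n\ge2N.
\]
Since $n!\ge((n-1)!!)^2$, we also have $|\psi_n(u)\psi_n(v)|/n!\le|g_n(u)g_n(v)|$. Hence both the tail $n\ge2N$ of \eqref{Mehler} and the last term of \eqref{CD} are $\OO(e^{-N\eps})$, with $\eps=2c(1-\rho')^2$. Therefore
\[
\pa_zK_N(u,v)=\gamma\,\pa_uK_N(u,v)=2e^{-(z-w)^2}+\OO(e^{-N\eps}).
\]
We integrate along the segment from $w$ to $z$ and use $K_N(v,v)=0$ to get
\begin{equation}\label{K bulk}
K_N(u,v)=\sqrt\pi\,\erf(z-w)+\OO(e^{-N\eps}).
\end{equation}

\subsection{At the right edge}
Let $\rho=1$. We write
\[
\Phi(z):=\tfrac12\erfc(\sqrt2z),\qquad \Phi'(z)=-\sqrt{\tfrac2\pi}\,e^{-2z^2},\qquad
\lambda:=\frac1{24\gamma^3m}=\frac1{96\sqrt N}\Big(\frac{1+\tau}{1-\tau}\Big)^{3/2},
\]
and for $j\in\{0,1\}$,
\[
\Phi_j:=\Phi-\lambda\big(\Phi'''+(-1)^j\,6\gamma^2\Phi'\big).
\]

\begin{lem}\label{Lem_edge}
Uniformly in the half-strip $\re z\ge-M$, $|\im z|\le M$,
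\[
\sqrt2\,\gamma\,g_{2N}(m+\gamma z)=-\sqrt\pi\,\Phi_0'(z)+\OO(N^{-1}e^{-\re z}),\qquad
F_N(m+\gamma z)=\Phi_1(z)+\OO(N^{-1}).
\]
\end{lem}

\begin{proof}
Put $b_0=1/\sqrt2$ and $b_1=1/\sqrt\pi$. By Stirling's formula,
\[
h_{2N}(m)=\frac{(4N/e)^NN!}{(2N)!}=b_0+\OO(N^{-1}),\qquad h_{2N-1}(m)=\frac{m\,(N/e)^N}{N!}=b_1+\OO(N^{-1}).
\]
Let $j\in\{0,1\}$ and $h=h_{2N-j}$. For $|\xi|\le m^{1/3}$, Taylor's formula for the logarithm gives
\[
\frac{h(m+\xi)}{h(m)}=\Big(1+\frac\xi m\Big)^{m^2-j}e^{-m\xi-\xi^2/2}
=e^{-\xi^2}\exp\Big(\frac{\xi^3/3-j\xi}{m}+\OO\Big(\frac{(1+|\xi|)^4}{N}\Big)\Big),
\]
and the argument of the last exponential is bounded. It follows that
\begin{equation}\label{Taylor}
\Big|h(m+\xi)-b_j\Big(1+\frac{\xi^3/3-j\xi}{m}\Big)e^{-\xi^2}\Big|\le\frac CN(1+|\xi|)^6\Big(|e^{-\xi^2}|+|h(m+\xi)|\Big).
\end{equation}
For $|\xi|>m^{1/3}$ we have $1\le|\xi|^3/m\le|\xi|^6/N$, and \eqref{Taylor} holds by the triangle inequality. So it holds for all $\xi\in\C$.

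Now put $\xi=\gamma z+i\sigma G$ and take expectations. For large $N$ we have $m+\gamma\re z\ge0$ and $|m-\sqrt{2N-j}|\le1$. By \eqref{h bound} and $\sigma^2<1/2$, the mean of the right-hand side of \eqref{Taylor} is thus at most $C/N$ times a Gaussian function of $\re z$. In particular it is $\OO(N^{-1}e^{-\re z})$.

On the left-hand side, $\E\,h(m+\xi)=g_{2N-j}(m+\gamma z)$ by \eqref{g average}. For the other term we use
\[
\Big(\frac{\xi^3}3-j\xi\Big)e^{-\xi^2}=-\frac1{24}\big(\pa_\xi^3+(-1)^j\,6\,\pa_\xi\big)e^{-\xi^2},\qquad
\E\,e^{-\xi^2}=\frac{\sqrt2}\gamma e^{-2z^2}=-\frac{\sqrt\pi}\gamma\Phi'(z),
\]
where the second identity is \eqref{Gauss} with $x=\sqrt2\gamma z$ and $s=\sqrt2\sigma$. Since $\pa_\xi=\gamma^{-1}\pa_z$ commutes with $\E$, we obtain
\[
\gamma\,g_{2N-j}(m+\gamma z)=-\sqrt\pi\,b_j\,\Phi_j'(z)+\OO(N^{-1}e^{-\re z}).
\]
The case $j=0$ is the first claim. Inserting the case $j=1$ into \eqref{g F} gives the second.
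\end{proof}

In the half-strip, $\Phi$ is bounded and each of its derivatives is $\OO(e^{-\re z})$. So we may insert Lemma~\ref{Lem_edge} into \eqref{int rep}, after replacing $s$ by $\gamma s$, and find
\begin{equation}\label{K edge}
K_N(u,v)=-\sqrt\pi\int_0^\infty(\Phi_0'\wedge\Phi_1)(z+s,w+s)\,ds+\OO(N^{-1}).
\end{equation}

\subsection{In the exterior}
Let $|\rho|>1$. Since $\psi_n(-u)=(-1)^n\psi_n(u)$, we have $K_N(-u,-v)=-K_N(u,v)$, so we may assume $\rho>1$. Fix $\rho'\in(1,\rho)$. For large $N$ we have $\re u,\re v\ge\rho'm$, and \eqref{g bound} shows that the integrand of \eqref{int rep} is $\OO(e^{-N\eps-cs^2})$, with $\eps=2c(\rho'-1)^2$. Hence
\begin{equation}\label{K out}
K_N(u,v)=\OO(e^{-N\eps}).
\end{equation}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
The measure \eqref{Gibbs} is invariant under changing the sign of all the $\zeta_j$, so the rescaled processes at the two edges have the same law. We may therefore assume $\theta=0$. With $u,v$ as in \eqref{u v}, define
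\[
\wt\kappa_N(z,w):=e^{z^2+w^2}K_N(u,v)=\chi(z)\chi(w)\,\kappa_N(z,w),\qquad \chi(z):=e^{z^2-(1+\tau)u^2/2}.
\]
From $NQ(\zeta)=(1+\tau)\re u^2+4(\im z)^2$ we get $e^{-2|z|^2}\chi(z)\chi(\bar z)=e^{-NQ(\zeta)}$. The rule $\Pf[a_ja_lX_{jl}]=(\prod_ja_j)\Pf[X_{jl}]$ then shows that \eqref{Pfaffian tilde} is the same formula as \eqref{Pfaffian}. The bulk and exterior cases are now \eqref{K bulk} and \eqref{K out}.

It remains to evaluate the integral in \eqref{K edge}. Let $D=\pa_z+\pa_w$ and
\[
\calB:=(\Phi'''+6\gamma^2\Phi')\wedge\Phi+2\,\Phi'\wedge\Phi''.
\]
The rules $D(f\wedge g)=f'\wedge g+f\wedge g'$ and $f\wedge f=0$ give $D\calB=(\Phi^{(4)}+6\gamma^2\Phi'')\wedge\Phi+\Phi'\wedge\Phi'''$. Hence, at the point $(z+s,w+s)$ with $s\ge0$,
\[
\Phi_0'\wedge\Phi_1=\Phi'\wedge\Phi-\lambda\,D\calB+\OO(N^{-1}e^{-s}).
\]
The leading term is also a $D$-derivative. Indeed, put
\[
\calA(z,w):=e^{-z^2-w^2}\kappa^\R_{\textup{edge}}(z,w)=\frac12\int_0^\infty e^{-(t+w-z)^2}\erfc(t+w+z)\,dt-(z\leftrightarrow w).
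\]
Here $D$ acts only on the factor $\erfc$, so
\[
D\calA=-\frac2{\sqrt\pi}\int_0^\infty e^{-2z^2-2(t+w)^2}\,dt-(z\leftrightarrow w)=\sqrt\pi\,\Phi'\wedge\Phi.
\]
Both $\calA(z+s,w+s)$ and $\calB(z+s,w+s)$ tend to $0$ as $s\to+\infty$. Thus \eqref{K edge} becomes
\[
K_N(u,v)=\calA(z,w)-\sqrt\pi\,\lambda\,\calB(z,w)+\OO(N^{-1}).
\]
Finally, $\Phi''(z)=-4z\Phi'(z)$, $\Phi'''(z)=(16z^2-4)\Phi'(z)$ and $6\gamma^2-4=8\,\frac{1-2\tau}{1+\tau}$. Therefore
\[
-\sqrt\pi\,\calB(z,w)=4\sqrt2\,\Big[\Big(\big(2z^2+\tfrac{1-2\tau}{1+\tau}\big)e^{-2z^2}\erfc(\sqrt2w)+2\sqrt{\tfrac2\pi}\,w\,e^{-2(z^2+w^2)}\Big)-(z\leftrightarrow w)\Big].
\]
Since $4\sqrt2\,\lambda=\frac1{12\sqrt{2N}}\big(\frac{1+\tau}{1-\tau}\big)^{3/2}$, multiplication by $e^{z^2+w^2}$ gives the edge expansion.
\end{proof}

\end{document}
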